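\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mbf}{\mathbf M}
\newcommand{\Nbf}{\mathbf N}
\newcommand{\Fbf}{\mathbf F}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Dscr}{\mathscr D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dpr}[1]{\langle #1\rangle}
\newcommand{\curr}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\spt}{spt}

\title[Transport of currents by Osgood and BV vector fields]{The transport of currents by one-sided Osgood and by BV vector fields}
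\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove uniqueness and flat-norm stability for the geometric transport equation
\[
\frac{\mathrm d}{\mathrm dt}T_t+\Lcal_{b_t}T_t=0
\]
for normal currents of any dimension, when the time-dependent and possibly discontinuous field $b$ satisfies a one-sided Osgood condition. Solutions are carried by the flow and preserve integrality. For continuous one-sided Lipschitz fields they exist for all normal data. Examples show that the Osgood modulus is optimal for uniqueness and the linear modulus is optimal for existence. For currents with bounded densities we also prove uniqueness when $b$ is a BV field with bounded divergence, which extends Ambrosio's theorem from functions to currents.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how rough a Borel vector field $b\colon[0,1]\times\R^d\to\R^d$ may be before one loses uniqueness, or existence, for the geometric transport equation
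\begin{equation}\label{GTE}\tag{GTE}
\frac{\mathrm d}{\mathrm dt}T_t+\Lcal_{b_t}T_t=0,\qquad \Lcal_{b_t}T:=-b_t\wedge\partial T-\partial(b_t\wedge T).
\end{equation}
The unknown is a path of $k$-currents in $\R^d$, $0\le k\le d$, and $b_t:=b(t,\cdot)$. Special cases are the continuity equation for signed measures ($k=0$), the scalar transport equation ($k=d$), and the ideal induction equation $\partial_tB=\operatorname{curl}(b\times B)$, $\dive B=0$ ($k=1$, $d=3$); see \cite{BDR1,DFLM}.

Write $\mu_T:=\|T\|+\|\partial T\|$ and $\Nbf(T):=\Mbf(T)+\Mbf(\partial T)$. By a \emph{solution} we mean a family $(T_t)_{t\in[0,1]}$ of $k$-currents, normal for $t=0$ and for a.e.\ $t$, such that $\int_0^1\!\int(1+|b_t|)\dd\mu_{T_t}\dd t<\infty$ and
\begin{equation}\label{weak}
\dpr{T_t-T_s,\varphi}=\int_s^t\dpr{b_r\wedge T_r,d\varphi}+\dpr{b_r\wedge\partial T_r,\varphi}\dd r
\end{equation}
for all $s<t$ and $\varphi\in\Dscr^k(\R^d)$. This is the weakly$^*$ continuous representative of a distributional solution.

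Bonicatto, Del Nin and Rindler \cite{BDR2} proved that for a bounded, autonomous, Lipschitz field every normal datum has exactly one solution, its pushforward under the flow. Bonicatto and Del Nin \cite{BD} extended this to $b\in L^1_tW^{1,\infty}_x$, for solutions with $\Nbf(T_t)$ bounded. To our knowledge this is the best available result for general $k$.

Much more is known for $k=0$. Ambrosio and Bernard \cite{AB} obtained uniqueness of signed measure solutions under a \emph{two-sided} Osgood condition (see also \cite{BC,CJMO}, and \cite{LS} for one-sided Lipschitz fields). Uniqueness of trajectories alone is not enough \cite{BG}. For solutions with densities there is the theory of DiPerna--Lions \cite{DPL} and Ambrosio \cite{Amb}.

For $k\ge1$ there is a new obstacle, which is stretching. The pushforward of a current involves the derivative of the flow, and below Lipschitz regularity it is in general undefined. Thus one cannot prove uniqueness by pulling a solution back to time zero, as is done in \cite{BDR2,BD}.

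A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is \emph{Osgood} if $\int_0^1\mathrm dr/\omega(r)=\infty$. We assume that there are non-negative $m,c\in L^1(0,1)$ such that, for a.e.\ $t$ and all $x,y$,
\begin{gather}
|b_t(x)|\le m(t),\label{B}\tag{B}\\
(b_t(x)-b_t(y))\cdot(x-y)\le c(t)\,|x-y|\,\omega(|x-y|).\label{O}\tag{O}
\end{gather}
These conditions do not imply that $b_t$ is continuous. If $\omega$ is Osgood, they give a unique forward flow $\Phi_t$ in the sense of Filippov (Section~\ref{ss:flows}). We call a solution \emph{admissible} if
\[
\int_0^1c(t)\,\Nbf(T_t)\dd t<\infty .
\]
This is automatic if $c$ or $\Nbf(T_t)$ is bounded, hence in the settings of \cite{BDR2,BD,AB}. With $\Fbf$ denoting the flat norm, our main result is the following.

\begin{theorem}\label{thm:main}
Let $b$ satisfy \eqref{B} and \eqref{O} with an Osgood modulus $\omega$, and let $\overline T$ be a normal $k$-current in $\R^d$, $0\le k\le d$.
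\begin{enumerate}
\item[(i)] There is at most one admissible solution with $T_0=\overline T$. For every $\delta_0>\Fbf(\overline T)$ it satisfies $\Fbf(T_t)\le d^{(k+1)/2}\delta(t)$, where $\delta(t)$ is defined by
\begin{equation}\label{delta}
\int_{\delta_0}^{\delta(t)}\frac{\mathrm dr}{\omega(r)}=\int_0^tc(s)\bigl(k+2+\Nbf(T_s)\bigr)\dd s.
\end{equation}
\item[(ii)] If this solution exists, then for every $t$ there are Lipschitz maps $G^n\to\Phi_t$ uniformly on $\R^d$ with $\Fbf(G^n_*\overline T-T_t)\to0$. Moreover $\spt T_t\subset\Phi_t(\spt\overline T)$. If $\overline T$ is integral, then $T_t$ is integral whenever it is normal.
\item[(iii)] If $\omega(r)=r$, then every solution with $T_0=\overline T$, admissible or not, equals $(\Phi_t)_*\overline T$. This formula does define a solution if the trajectories of $\Phi$ satisfy $\dot\gamma=b_t(\gamma)$ a.e., and in particular if $b_t$ is continuous for a.e.\ $t$.
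\end{enumerate}
\end{theorem}

By linearity, (i) is a stability estimate. Part (iii) contains the main theorems of \cite{BDR2,BD}. For $k=0$, part (ii) gives $T_t=(\Phi_t)_\#\overline T$, so the theorem of \cite{AB} holds under a one-sided hypothesis. The assumptions are sharp in the following sense.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be a modulus and $0\le k\le d$.
\begin{enumerate}
\item[(i)] If $\omega$ is not Osgood, some bounded autonomous field with modulus of continuity $\omega$ has a nonzero solution of integral $k$-currents with $T_0=0$ and $\Nbf(T_t)$ bounded.
\item[(ii)] If $\omega(r)/r\to\infty$ as $r\to0$, some bounded field satisfying \eqref{O} has a nonzero solution of integral $k$-currents with $T_0=0$.
\item[(iii)] If $\omega(r)/r\to\infty$ as $r\to0$, $k\ge1$ and $d\ge2$, there is a bounded, autonomous, divergence-free field with modulus of continuity $\omega$ for which no solution, on any time interval, starts from the unit $k$-cube.
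\end{enumerate}
\end{theorem}

So Osgood's condition is the exact threshold for uniqueness. For every modulus that is not bounded by a linear one, admissibility cannot be dropped and existence fails. Part (i) is the classical ODE example; for $k=0$, divergence-free examples are given in \cite{CK}.

For currents with densities, the pointwise condition \eqref{O} can be replaced by weak differentiability.

\begin{theorem}\label{thm:BV}
Let $b$ satisfy \eqref{B} and $\dive b\in L^1((0,1);L^\infty)$. Assume that either
\begin{enumerate}
\item[(a)] $b\in L^1((0,1);BV_{\rm loc})$ and $q=\infty$, or
\item[(b)] $b\in L^1((0,1);W^{1,p}_{\rm loc})$ with $1<p<\infty$, and $1/p+1/q=1$.
\end{enumerate}
Then, for every $k$ and every initial datum, there is at most one solution such that $T_t$ and $\partial T_t$ have densities in $L^\infty((0,1);L^q_{\rm loc})$.
\end{theorem}

Del Nin, Faraco, Lindberg and Mengual \cite[Section 1.3]{DFLM} suggested that a Sobolev result such as (b) should hold, and announced work on it. They also proved non-uniqueness for other exponents. We do not claim that the exponents in (b) are optimal. The substantial case is (a), where the stretching term is formally the product of a measure and a bounded function.

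Theorem~\ref{thm:main} is proved in Sections~\ref{sc:exist} and~\ref{sc:unique}, without the decomposability bundle used in \cite{BDR2,BD}. We replace the flow by Lipschitz maps, built by alternating implicit Euler steps with McShane's extension formula \cite{McS}. These maps follow $b$ only down to a scale $\delta(t)$, which grows in time just fast enough to absorb the stretching. Lipschitz test functions adapted to a rough flow were used for $k=0$ by Caravenna and Crippa \cite{CC}, and the moving scale is in the spirit of the losing estimates of \cite{BC}.

Section~\ref{sc:sharp} contains the examples, and Section~\ref{sc:BV} proves Theorem~\ref{thm:BV}. There we use anisotropic kernels and Alberti's rank-one theorem, following Bouchut and Ambrosio \cite{Bou,Amb}, and a logarithmic functional like that of \cite{CDL}. The additional ingredient is a commutator estimate that exploits the constraint $\partial T=0$.

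\section{Notation and preliminaries}

\subsection{Currents}
We follow \cite{Fed}, except that normal and integral currents need not have compact support. With $\|\cdot\|_\infty$ the comass norm, we set
\[
\Fbf(T):=\sup\{\dpr{T,\varphi}:\varphi\in\Dscr^k(\R^d),\ \|\varphi\|_\infty\le1,\ \|d\varphi\|_\infty\le1\}.
\]
For Dirac masses, $\Fbf(\curr x-\curr y)=\min\{|x-y|,2\}$.

We only push currents forward by Lipschitz maps at bounded distance from the identity, and these are proper. Such pushforwards commute with $\partial$, respect composition and preserve integrality. If $f,g$ are two such maps with Lipschitz constants at most $\ell$, where $\ell\ge1$, and $T$ is a normal $k$-current, then
\begin{gather}
\mu_{f_*T}\le\ell^kf_\#\mu_T,\qquad \Fbf(f_*T)\le\ell^{k+1}\Fbf(T),\label{push}\\
\Fbf(f_*T-g_*T)\le\ell^k\int|f-g|\dd\mu_T.\label{homotopy}
\end{gather}
For smooth maps these follow from the definitions and the affine homotopy formula. They pass to Lipschitz maps by mollification \cite[4.1.9, 4.1.14]{Fed}.

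The next lemma differs from the usual closure theorem in that the masses of the approximating currents may be unbounded.

\begin{lemma}\label{lem:integral}
If $T$ is normal, the $S_n$ are integral and $\Fbf(T-S_n)\to0$, then $T$ is integral.
\end{lemma}

\begin{proof}
First let $k=0$, so that $T$ is a finite signed measure. Fix $x$, and let $s_n(r)$ be the sign of $(T-S_n)(B_r(x))$. Testing with the $1$-Lipschitz function $y\mapsto\int_{\min\{|y-x|,1\}}^1s_n(r)\dd r$ gives
\[
\int_0^1|(T-S_n)(B_r(x))|\dd r\le\Fbf(T-S_n).
\]
Hence $T(B_r(x))\in\Z$ for a.e.\ $r\in(0,1)$, and so $T(B_r(x))=T(\{x\})\in\Z$ for a.e.\ small $r$. Thus $T$ has finitely many atoms, all with integer weights. Its non-atomic part gives measure zero to arbitrarily small balls around every point, so it vanishes by the Besicovitch differentiation theorem.

For $k\ge1$ we use White's rectifiable slices theorem \cite{Whi} in the form given in \cite{Jer}: a normal $k$-current is integer rectifiable if, for every orthogonal projection $\pi$ onto a $k$-plane, almost every slice $\dpr{T,\pi,y}$ is a finite sum of Dirac masses with integer weights. It is then integral, by the boundary rectifiability theorem.

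By Hahn--Banach, $T-S_n=A_n+\partial A'_n$ with $\Mbf(A_n)+\Mbf(A_n')=\Fbf(T-S_n)$, and $A_n,A_n'$ are necessarily normal. Slicing this identity \cite[4.3.1, 4.3.2]{Fed} gives
\[
\int\Fbf(\dpr{T-S_n,\pi,y})\dd y\le\Fbf(T-S_n).
\]
Along a subsequence, the case $k=0$ therefore applies to almost every slice.
\end{proof}

\subsection{Flows}\label{ss:flows}
Under \eqref{B} and \eqref{O} set
\[
\mathcal B_t(x):=\bigcap_{r>0}\overline{\operatorname{co}}\;b_t(B_r(x)).
\]
This set contains $b_t(x)$, and it equals $\{b_t(x)\}$ if $b_t$ is continuous at $x$. By taking convex combinations and limits, \eqref{O} remains true with $b_t(x),b_t(y)$ replaced by any elements of $\mathcal B_t(x),\mathcal B_t(y)$.

By Filippov's theorem (see \cite{Fil} and \cite[Section 1]{AB}), every $x$ is the starting point of an absolutely continuous curve with $\dot\gamma\in\mathcal B_t(\gamma)$ a.e. Two such curves satisfy $|\gamma_1-\gamma_2|'\le c\,\omega(|\gamma_1-\gamma_2|)$. If $\omega$ is Osgood, then $\Phi_t(x):=\gamma(t)$ is therefore well defined and continuous, and $|\Phi_t-\id|\le\|m\|_{L^1}$. If $\omega(r)=r$, then $\Lip\Phi_t\le\exp\|c\|_{L^1}$.

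A \emph{selection} is a Borel field $\tilde b$ with $\tilde b_t(x)\in\mathcal B_t(x)$ for a.e.\ $t$ and all $x$. The field $b$ is a selection. For each $x$, the path $\curr{\Phi_t(x)}$ solves \eqref{GTE} for the selection obtained by redefining $b$ along this curve to be its velocity.

\begin{remark}
Concavity of $\omega$ is no restriction. Suppose \eqref{O} holds for $|x-y|<1$ with a continuous non-decreasing $\omega$ vanishing at $0$. Subdividing segments shows that it holds everywhere with the concave function $\inf_{0<s<1}(1+r/s)\omega(s)$, which is at most $2\omega(r)$ for $r<1$. If this function vanishes identically, any modulus will do.
\end{remark}

For $w\in C_c^\infty(\R\times\R^d;\R^d)$ we write $W:=\sup_t\Lip w_t$, and $X_{s,t}$ for the flow of $w$ from time $s$ to time $t$. Thus $\Lip X_{s,t}\le e^{W|t-s|}$.

\begin{lemma}\label{lem:smooth}
Let $(T_t)$ be a solution for a Borel field $b$, and let $s<t$. Then
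\begin{align}
\Fbf(T_t-T_s)&\le\int_s^t\!\!\int|b_r|\dd\mu_{T_r}\dd r,\label{AC}\\
\Fbf\bigl((X_{t,s})_*T_t-T_s\bigr)&\le e^{(k+1)W(t-s)}\int_s^t\!\!\int|b_r-w_r|\dd\mu_{T_r}\dd r.\label{duhamel}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{AC} is immediate from \eqref{weak}. By telescoping over fine partitions, \eqref{weak} extends to smooth time-dependent forms $\varphi_r$ supported in a fixed compact set, with the extra integrand $\dpr{T_r,\partial_r\varphi_r}$. Take $\varphi_r:=X_{r,s}^*\varphi$, which solves $\partial_r\varphi_r+\Lcal_{w_r}\varphi_r=0$. Cartan's formula gives
\[
\dpr{(X_{t,s})_*T_t-T_s,\varphi}=\int_s^t\dpr{(b_r-w_r)\wedge T_r,d\varphi_r}+\dpr{(b_r-w_r)\wedge\partial T_r,\varphi_r}\dd r.
\]
If $\varphi$ and $d\varphi$ have comass at most $1$, then $\varphi_r$ and $d\varphi_r$ have comass at most $e^{(k+1)W(t-s)}$.
\end{proof}

\section{Existence of solutions}\label{sc:exist}

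The following proposition gives the existence statement in Theorem~\ref{thm:main}(iii).

\begin{proposition}[Existence]\label{prop:exist}
In the setting of Theorem~\ref{thm:main}, suppose that $\ell:=\sup_t\Lip\Phi_t<\infty$ and that $t\mapsto\Phi_t(x)$ solves $\dot\gamma=b_t(\gamma)$ a.e., for $\mu_{\overline T}$-a.e.\ $x$. Then $T_t:=(\Phi_t)_*\overline T$ is a solution, and $\Nbf(T_t)\le\ell^k\Nbf(\overline T)$.
\end{proposition}

\begin{proof}
Let $\nu_t:=(\Phi_t)_\#\mu_{\overline T}$. By \eqref{push} and \eqref{homotopy}, $\mu_{T_t}\le\ell^k\nu_t$ and $t\mapsto T_t$ is $\Fbf$-continuous. Given $\eta>0$, choose $w\in C_c^\infty$ with $\int_0^1\!\int|b_t-w_t|\dd\nu_t\dd t<\eta$. Gronwall's lemma gives, for $s<t$ and $\mu_{\overline T}$-a.e.\ $x$,
\[
|\Phi_t(x)-X_{s,t}(\Phi_s(x))|\le e^{W(t-s)}\int_s^t|b_r-w_r|(\Phi_r(x))\dd r.
\]
If $W(t-s)\le1$, then \eqref{homotopy} yields
\[
\Fbf\bigl(T_t-(X_{s,t})_*T_s\bigr)\le e^{k+1}\ell^k\int_s^t\!\!\int|b_r-w_r|\dd\nu_r\dd r.
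\]
For a fixed test form $\varphi$ we also have, uniformly in $s$,
\[
\dpr{(X_{s,t})_*T_s-T_s,\varphi}=(t-s)\dpr{T_s,\Lcal_{w_s}\varphi}+O((t-s)^2).
\]
Sum these relations over a partition of an arbitrary interval $[s,t]$ and let the mesh tend to zero. We obtain \eqref{weak} with $w$ in place of $b$, up to an error $C\eta$ with $C=C(k,\ell,\varphi)$. Replacing $w$ by $b$ costs another $C\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{remark}
The proposition applies to some discontinuous fields. An example is the element $b(x)$ of least norm in $-\partial V(x)$, for $V$ convex and Lipschitz \cite[Th\'eor\`eme 3.1]{Bre}. Some condition on the trajectories is needed. If $d=1$, $b=1$ on $(-\infty,0]$ and $b=-1$ on $(0,\infty)$, then $\Phi_t(0)=0$, but the constant path $\curr0$ is not a solution.
\end{remark}

\section{Uniqueness of solutions}\label{sc:unique}

We begin with one step of the scheme that replaces the flow.

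\begin{lemma}\label{lem:step}
Let $L,\kappa\ge0$, and let $\Gamma\subset\R^d\times\R^d$ be non-empty with
\begin{equation}\label{affine}
(v-v')\cdot(y-y')\le L|y-y'|^2+\kappa|y-y'|\qquad\text{for all }(y,v),(y',v')\in\Gamma.
\end{equation}
Let $h>0$ with $hL<1$, let $g\colon\R^d\to\R$ be $\Lambda$-Lipschitz, and put $\Lambda':=\Lambda/(1-hL)$. Then there is a $\Lambda'$-Lipschitz function $\tilde g\colon\R^d\to\R$ with
\[
|\tilde g(y-hv)-g(y)|\le\Lambda'h\kappa\qquad\text{for all }(y,v)\in\Gamma.
\]
\end{lemma}

\begin{proof}
Define
\[
\tilde g(x):=\inf_{(y',v')\in\Gamma}\bigl\{g(y')+\Lambda'|x-(y'-hv')|\bigr\}.
\]
Taking the scalar product with $y-y'$ and using \eqref{affine}, we find
\[
|(y-hv)-(y'-hv')|\ge(1-hL)|y-y'|-h\kappa.
\]
So at $x=y-hv$ each term of the infimum is at least $g(y')+\Lambda|y-y'|-\Lambda'h\kappa\ge g(y)-\Lambda'h\kappa$. The term with $(y',v')=(y,v)$ equals $g(y)$. Finally, an infimum of $\Lambda'$-Lipschitz functions that is finite at one point is $\Lambda'$-Lipschitz.
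\end{proof}

\begin{proposition}\label{prop:G}
Assume \eqref{B}. Let $L,\kappa\in L^1(0,1)$ be non-negative, and suppose that for a.e.\ $t$ the graph of $\mathcal B_t$ satisfies \eqref{affine} with constants $L(t),\kappa(t)$. Fix $\tau\in(0,1]$ and set $\Lambda(t):=\exp\int_t^\tau L$. Then there is a map $G\colon\R^d\to\R^d$, with $G-\id$ bounded and $\Lip G\le\sqrt d\,\Lambda(0)$, such that
\begin{equation}\label{key}
\Fbf(T_\tau-G_*T_0)\le d^{(k+1)/2}\int_0^\tau\kappa(t)\Lambda(t)^{k+1}\Nbf(T_t)\dd t
\end{equation}
for every $k$ and every $k$-dimensional solution driven by any selection.
\end{proposition}

\begin{proof}
We only need to consider solutions for which the right-hand side is finite.

\step{Step 1. Reduction.}
Let $R:=\sqrt d\,\Lambda(0)\|m+\kappa\|_{L^1}$. Given $\eta>0$ and a finite family of solutions, consider the maps $G$ with
\[
\Lip G\le\sqrt d\,\Lambda(0)+\eta,\qquad \|G-\id\|_\infty\le R+\eta
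\]
that satisfy \eqref{key}, up to an additive error $\eta$, for each solution of the family. By Arzel\`a--Ascoli, \eqref{homotopy} and dominated convergence, they form a compact set for locally uniform convergence. By the finite intersection property it suffices to show that each such set is non-empty.

Fix $\eta$ and the family. For each of its members $(T_t)$, with selection $\tilde b$, the measure $\mathrm dt\otimes\mu_{T_t}$ is finite and $\tilde b$ is integrable with respect to it. So we can choose $w\in C_c^\infty$ such that
\begin{equation}\label{choice}
E(t):=\int|\tilde b_t-w_t|\dd\mu_{T_t}\qquad\text{satisfies}\qquad 2\bigl(\sqrt d\,\Lambda(0)\bigr)^{k+1}\int_0^\tau E\dd t<\eta.
\end{equation}

\step{Step 2. The time grid.}
For $n\ge2$ and $\theta\in(0,1)$ let $h:=\tau/n$ and $t_j:=(j+\theta)h$, $0\le j\le n-1$. For $f\in L^1(0,\tau)$ put $f^{n,\theta}:=\sum_{j=1}^{n-1}f(t_j)\mathbf 1_{(t_{j-1},t_j]}$. Then
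\[
\int_0^1\|f^{n,\theta}-f\|_{L^1}\dd\theta\to0.
\]
Indeed, this is clear for continuous $f$, and $\int_0^1\|f^{n,\theta}\|_{L^1}\dd\theta\le\|f\|_{L^1}$ in general.

We can therefore choose $\theta=\theta_n$ so that $f^{n,\theta_n}\to f$ in $L^1$ for each of the finitely many functions $L$, $\kappa$, $m$, $\Nbf(T_t)$, $\kappa\Nbf(T_t)$, $E$. We also arrange that at every $t_j$ these functions are finite and all hypotheses assumed for a.e.\ $t$ hold. Convergence in $L^1$ implies $\max_{j\ge1}hL(t_j)\to0$.

For large $n$ define $\Lambda_{n-1}:=1$ and $\Lambda_{j-1}:=\Lambda_j/(1-hL(t_j))$. Taking logarithms, we see that
\begin{equation}\label{Lambda}
\Lambda_0\to\Lambda(0),\qquad\max_j\sup_{t\in(t_{j-1},t_j]}|\Lambda_{j-1}-\Lambda(t)|\to0.
\end{equation}

\step{Step 3. The maps.}
Set $G_{n-1}:=\id$. Obtain $G_{j-1}$ from $G_j$ by applying Lemma~\ref{lem:step} to each component, with $\Gamma$ the graph of $\mathcal B_{t_j}$. The components of $G_j$ are $\Lambda_j$-Lipschitz, so $\Lip G_j\le\sqrt d\,\Lambda_j$. Note that the factor $\sqrt d$ does not accumulate. Moreover,
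\begin{equation}\label{onestep}
|G_{j-1}(y-hv)-G_j(y)|\le\sqrt d\,\Lambda_{j-1}h\kappa(t_j)\qquad\text{for all }y\text{ and }v\in\mathcal B_{t_j}(y).
\end{equation}
In particular $|G_{j-1}-G_j|\le\sqrt d\,\Lambda_0h(m+\kappa)(t_j)$. For large $n$, the map $G_0$ thus satisfies the two bounds of Step 1.

\step{Step 4. The error.}
Fix a member of the family and write $X_j:=X_{t_j,t_{j-1}}$ for the backward flow of its field $w$. Since $|X_j(y)-y+hw_{t_j}(y)|\le C_wh^2$, taking $v=\tilde b_{t_j}(y)$ in \eqref{onestep} gives
\[
|G_{j-1}(X_j(y))-G_j(y)|\le\sqrt d\,\Lambda_{j-1}h\bigl(\kappa(t_j)+|\tilde b_{t_j}-w_{t_j}|(y)+C_wh\bigr).
\]
Decompose $Z_j:=(G_j)_*T_{t_j}-(G_{j-1})_*T_{t_{j-1}}$ as
\[
Z_j=\bigl[(G_j)_*T_{t_j}-(G_{j-1}\circ X_j)_*T_{t_j}\bigr]+(G_{j-1})_*\bigl[(X_j)_*T_{t_j}-T_{t_{j-1}}\bigr].
\]
Estimate the first term by \eqref{homotopy}, and the second by \eqref{push} and \eqref{duhamel}. This yields
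\[
\Fbf(Z_j)\le\bigl(\sqrt d\,\Lambda_{j-1}e^{Wh}\bigr)^{k+1}\Bigl(h\bigl(\kappa(t_j)+C_wh\bigr)\Nbf(T_{t_j})+hE(t_j)+\int_{t_{j-1}}^{t_j}E\dd t\Bigr).
\]
The sum of the $Z_j$ is $T_{t_{n-1}}-(G_0)_*T_{t_0}$. By \eqref{AC} and \eqref{push}, its flat distance from $T_\tau-(G_0)_*T_0$ tends to zero. Using Step 2 and \eqref{Lambda} we conclude that
\[
\limsup_{n\to\infty}\Fbf\bigl(T_\tau-(G_0)_*T_0\bigr)\le d^{(k+1)/2}\int_0^\tau\Lambda^{k+1}\bigl(\kappa\Nbf(T_t)+2E\bigr)\dd t.
\]
By \eqref{choice}, $G_0$ belongs to the set of Step 1 for large $n$.
\end{proof}

Applying \eqref{key} to the solutions $\curr{\Phi_t(x)}$, we see that the same map $G$ satisfies
\begin{equation}\label{close}
\min\{|G(x)-\Phi_\tau(x)|,2\}\le\sqrt d\int_0^\tau\kappa\Lambda\dd t\qquad\text{for all }x.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(T_t)$ be an admissible solution with $T_0=\overline T$, and fix $\tau\in(0,1]$. For any $\delta_0>0$ define $\delta$ by \eqref{delta}. This is possible because $\omega$ grows at most linearly. Then
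\[
\delta'=c\,\bigl(k+2+\Nbf(T_t)\bigr)\,\omega(\delta),
\]
and the Osgood condition gives $\delta(\tau)\to0$ as $\delta_0\to0$.

Since $\omega$ is concave and non-decreasing, $\omega(r)\le\omega(\delta)r/\delta+\omega(\delta)$ for all $r\ge0$. So Proposition~\ref{prop:G} applies with
\[
L:=c\,\omega(\delta)/\delta,\qquad\kappa:=c\,\omega(\delta).
\]
For this choice,
\[
(\Lambda^{k+1}\delta)'=\Lambda^{k+1}\bigl(\delta'-(k+1)\kappa\bigr)=\kappa\Lambda^{k+1}\bigl(1+\Nbf(T_t)\bigr),
\]
and therefore
\begin{equation}\label{balance}
\Lambda(0)^{k+1}\delta_0+\int_0^\tau\kappa\Lambda^{k+1}\bigl(1+\Nbf(T_t)\bigr)\dd t=\delta(\tau).
\end{equation}

\step{Ad (i).}
If $\delta_0>\Fbf(\overline T)$, then \eqref{push} gives $\Fbf(G_*\overline T)\le d^{(k+1)/2}\Lambda(0)^{k+1}\delta_0$. Adding \eqref{key} and using \eqref{balance}, we get $\Fbf(T_\tau)\le d^{(k+1)/2}\delta(\tau)$. Apply this to the difference of two admissible solutions with the same datum and let $\delta_0\to0$. The two solutions coincide.

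\step{Ad (ii).}
Let $G^n$ be the map obtained for $\delta_0=1/n$. By \eqref{balance} and $\Lambda\ge1$, the right-hand sides of \eqref{key} and \eqref{close} tend to zero. This proves both convergences. The inclusion of supports follows because $\Phi_\tau$ is continuous and proper, so that $\Phi_\tau(\spt\overline T)$ is closed. Integrality follows from Lemma~\ref{lem:integral}.

\step{Ad (iii).}
Here we take $L=c$ and $\kappa=0$ instead. Then $G=\Phi_\tau$ by \eqref{close}, and $T_\tau=G_*\overline T$ for every solution by \eqref{key}. Existence is Proposition~\ref{prop:exist}.
\end{proof}

\section{Sharpness of the assumptions}\label{sc:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The first two examples have the form $b_t(x)=a_t(x_1)\mathrm e_1$. Suppose that, on some time interval, $E_t\subset\R$ is a finite union of disjoint intervals whose endpoints solve $\dot\gamma=a_t(\gamma)$. For $k\ge1$ put
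\[
T_t:=\curr{E_t\times[0,1]^{k-1}\times\{0\}^{d-k}}.
\]
Then $b_t\wedge T_t=0$, and only the faces over the endpoints contribute to $b_t\wedge\partial T_t$. So \eqref{weak} is the rule for differentiating an integral with moving endpoints. For $k=0$ we take the boundary of the solution with $k=1$.

\step{Ad (i).}
Let $a(s):=\omega(\min\{s^+,1\})$, which has modulus of continuity $\omega$. Since $1/\omega$ is integrable at $0$, the equation $\dot\gamma=a(\gamma)$, $\gamma(0)=0$, has a solution that is positive for $t>0$, besides the zero solution. Take $E_t:=(0,\gamma(t))$.

\step{Ad (ii).}
Choose powers of two $1=r_0>r_1>\dots$ with $\sum_nr_n/\omega(r_n)<\infty$. Let $E^0:=(0,1)$. Obtain $E^n$ by cutting each interval of $E^{n-1}$ into pieces of length $2r_n$ and keeping the left half of each piece. Then $E^n$ consists of $2^{-n}/r_n$ intervals $(p,p+r_n)$.

Let $s_n:=\sum_{j>n}r_j\le1$. For $n\ge1$ and $t\in[s_n,s_{n-1})$, let $E_t$ be the union of the corresponding disjoint intervals $[p,p+r_n+t-s_n]$. On each of them set
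\[
a_t(s):=\frac{s-p}{r_n+t-s_n},
\]
and set $a_t:=0$ elsewhere. For $t\ge s_0$ let $E_t:=E^0$ and $a_t:=0$.

The endpoints move with velocity $a_t$. The path $t\mapsto\mathbf 1_{E_t}$ is continuous in $L^1$, and it tends to $0$ as $t\to0$. We have $0\le a_t\le1$, and all jumps of $a_t$ are downward. Hence, for $s>s'$ and $t\in[s_n,s_{n-1})$,
\[
a_t(s)-a_t(s')\le\min\Bigl\{\frac{s-s'}{r_n},1\Bigr\}\le\frac{\omega(s-s')}{\omega(r_n)}.
\]
So \eqref{O} holds with $\int_0^1c=\sum_{n\ge1}r_n/\omega(r_n)<\infty$. Finally, $\int_0^1\Nbf(T_t)\dd t\le C+C\sum_nr_n\cdot2^{-n}/r_n<\infty$. Thus \eqref{weak} holds up to time $0$, with $T_0=0$.

\step{Ad (iii).}
For $n\ge1$ choose powers of two $r_n\le2^{-n-1}$ with $2^nr_n\le\omega(r_n)\le1$. Set
\[
f(s):=\frac{\omega(r_n)}{2r_n}\operatorname{dist}(s,2r_n\Z)\quad\text{for }s\in[2^{-n},2^{-n+1}],
\]
and $f:=0$ outside $(0,1)$. Each piece vanishes at its endpoints, has modulus of continuity $\omega/2$, and has variation at least $1/2$. So $0\le f\le1$, $f$ has modulus of continuity $\omega$, and $f\notin BV(0,1)$. Let $b(x):=f(x_1)\mathrm e_d$, and suppose that a solution starts from $\curr{[0,1]^k\times\{0\}^{d-k}}$.

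Assume first that $k\le d-1$. Whenever $T_t$ is normal, define a complex measure on $\R^k$ by
\[
\nu_t(\zeta):=\dpr{T_t,e^{ix_d}\zeta(x_1,\dots,x_k)\,dx_1\wedge\dots\wedge dx_k}.
\]
For $\zeta\in C_c^\infty(\R^k)$ this form and its differential are bounded, so a cutoff argument allows it in \eqref{weak}. We get $\nu_t=\nu_0+i\int_0^tf\nu_s\dd s$. By Gronwall's lemma in the total variation norm, $\nu_t=e^{itf(x_1)}\nu_0$, where $\nu_0$ is Lebesgue measure on $[0,1]^k$.

On the other hand, with $\alpha:=e^{ix_d}\zeta\,dx_2\wedge\dots\wedge dx_k$,
\[
|\nu_t(\partial_1\zeta)|=|\dpr{\partial T_t,\alpha}-i\dpr{T_t,dx_d\wedge\alpha}|\le C\,\Nbf(T_t)\|\zeta\|_\infty.
\]
Thus $e^{itf}\in BV(0,1)$ for some $t\in(0,1]$. As $0\le tf\le1$, this forces $f\in BV(0,1)$, a contradiction.

If $k=d$, apply the same argument to the solution $\partial T_t$. In that case $\nu_0$ is $\pm(e^i-1)$ times Lebesgue measure on $[0,1]^{d-1}$.
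\end{proof}

\section{Uniqueness for BV and Sobolev fields}\label{sc:BV}

\subsection{A commutator estimate}
Fix orthonormal coordinates $x=(x_1,x')$, a number $\lambda\ge1$, and a probability density $\chi\in C_c^\infty(-1,1)$. Put $\ell_1:=1$ and $\ell_i:=\lambda$ for $i\ge2$, and define
\[
\rho_\eps(z):=\prod_{i=1}^d\frac1{\eps\ell_i}\chi\Bigl(\frac{z_i}{\eps\ell_i}\Bigr),\qquad u^\eps:=\rho_\eps*u,\qquad Q(u,f):=(uf)^\eps-u^\eps f^\eps.
\]
Let $P:=x+\prod_i(-\eps\ell_i,\eps\ell_i)$. For a measure $\nu$ write $A_\eps\nu(x):=\nu(P)/|P|$. We denote by $D'$ the distributional derivative in $x'$. In this section all norms are Euclidean, and constants $C$ depend only on $d$, $\chi$ and, in case (b), on $p$.

\begin{lemma}\label{lem:comm}
Let $u\in BV_{\rm loc}$, let $f$ be a function and $F$ a vector field with $|f|,|F|\le K$, and suppose $\dive F=0$. Then
\begin{align}
|\partial_iQ(u,f)|&\le CK\ell_i^{-1}A_\eps\bigl(|D_1u|+\lambda|D'u|\bigr),\label{c1}\\
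\Bigl|\sum_i\partial_iQ(u,F_i)\Bigr|&\le CKA_\eps\bigl(\lambda^{-1}|D_1u|+\lambda|D'u|\bigr).\label{c2}
\end{align}
Moreover $\partial_iQ(u,f)\to0$ a.e.\ as $\eps\to0$. If instead $u\in W^{1,p}_{\rm loc}$ and $f\in L^q_{\rm loc}$, with $p,q$ as in Theorem~\ref{thm:BV}(b), then $\partial_iQ(u,f)\to0$ in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
Expanding the product shows that
\begin{equation}\label{formula}
\partial_iQ(u,f)(x)=\int\partial_i\rho_\eps(x-y)\bigl(u(y)-u^\eps(x)\bigr)\bigl(f(y)-f^\eps(x)\bigr)\dd y.
\end{equation}
We have $|\partial_i\rho_\eps|\le C/(\eps\ell_i|P|)$, and the Poincar\'e inequality on $P$ gives
\begin{equation}\label{poincare}
\fint_P|u-u^\eps(x)|\le C\eps A_\eps\bigl(|D_1u|+\lambda|D'u|\bigr)(x).
\end{equation}
This proves \eqref{c1}.

Almost every $x$ is a Lebesgue point of $f$ and satisfies $\fint_P|u(y)-u(x)-\nabla u(x)\cdot(y-x)|\dd y=o(\eps)$ \cite[Theorem 3.83]{AFP}. At such points \eqref{formula} tends to zero. In the Sobolev case, the H\"older and Poincar\'e inequalities bound the local $L^1$ norm of \eqref{formula} by
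\[
C\lambda\|\nabla u\|_{L^p}\sup_{|z|\le C\lambda\eps}\|f(\cdot+z)-f\|_{L^q},
\]
with norms taken on a slightly larger set. This also tends to zero.

In \eqref{c2}, the terms with $i\ge2$ are covered by \eqref{c1}. For $i=1$ write $\rho_\eps(z)=\chi_\eps(z_1)\psi(z')$, fix $x$, and set
\[
\bar u(y_1):=\int\psi(x'-y')u(y)\dd y',\qquad\bar F(y_1):=\int\psi(x'-y')F_1(y)\dd y'.
\]
Since $\partial_1F_1=-\sum_{i\ge2}\partial_iF_i$, the function $\bar F$ is Lipschitz with constant $CK/(\lambda\eps)$. As $F_1^\eps(x)$ is an average of $\bar F$ over $(x_1-\eps,x_1+\eps)$, we have $|\bar F-F_1^\eps(x)|\le CK/\lambda$ on that interval.

In \eqref{formula}, split $u-u^\eps(x)=(u-\bar u)+(\bar u-u^\eps(x))$. By the Poincar\'e inequality in $y'$, the first part contributes at most
\[
\frac{CK}\eps\fint_P|u-\bar u|\le CK\lambda A_\eps|D'u|(x).
\]
For the second part we integrate first in $y'$ and obtain
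\[
\Bigl|\int\chi_\eps'(x_1-y_1)\bigl(\bar u-u^\eps(x)\bigr)\bigl(\bar F-F_1^\eps(x)\bigr)\dd y_1\Bigr|\le\frac{CK}{\lambda\eps}\fint_P|u-u^\eps(x)|.
\]
Now \eqref{poincare} gives \eqref{c2}.
\end{proof}

\subsection{Transport of the set $\{T\neq0\}$}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
By linearity let $T_0=0$. As in \cite{BDR2}, we may assume $\partial T_t=0$. Indeed, $(\partial T_t)$ is itself a boundaryless solution with zero datum, and we can treat it first.

Identify $T$ with its density, and extend $T$ and $b$ by zero to $t<0$. Let $\iota_i$ be the adjoint of $dx_i\wedge{}$, with $\iota_iT=0$ if $k=0$. Then $\partial=-\sum_i\partial_i\iota_i$ and $\iota_i(b\wedge T)=b_iT-b\wedge\iota_iT$, where $b_i$ now denotes a component. Hence, on $U:=(-\infty,1)\times\R^d$,
\begin{equation}\label{coords}
\partial_tT+\sum_i\partial_i(b_iT-b\wedge\iota_iT)=0,\qquad\sum_i\partial_i\iota_iT=0.
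\end{equation}
Write $|Db|:=\mathrm dt\otimes|Db(t,\cdot)|$, and likewise for the singular part $D^sb$. For $0<\delta<1$ set
\[
\beta_\delta(z):=\tfrac12\log\bigl(1+|z|^2/\delta^2\bigr),\qquad\sigma_\delta:=\partial_t\beta_\delta(T)+\dive\bigl(b\,\beta_\delta(T)\bigr)-\beta_\delta(T)\dive b.
\]
We claim that the distribution $\sigma_\delta$ is a measure and that
\begin{equation}\label{claim}
|\sigma_\delta|\le C|Db|\qquad\text{with $C$ independent of $\delta$.}
\end{equation}

\step{Step 1. Mollification.}
Mollifying \eqref{coords} in space gives
\[
\partial_tT^\eps+b^\eps\cdot\nabla T^\eps=-(\dive b^\eps)T^\eps+\sum_i\partial_ib^\eps\wedge\iota_iT^\eps-R^\eps,
\]
where
\[
R^\eps:=\sum_i\partial_iQ(b_i,T)-\sum_j\mathrm e_j\wedge\sum_i\partial_iQ(b_j,\iota_iT).
\]
Define $\sigma_\delta^\eps$ like $\sigma_\delta$, with $T^\eps,b^\eps$ in place of $T,b$. Then $\sigma_\delta^\eps\to\sigma_\delta$ in distributions. The function $T^\eps$ is smooth in $x$ and absolutely continuous in $t$, so the chain rule applies. Since $|z||\nabla\beta_\delta(z)|\le1$ and $|\nabla\beta_\delta|\le1/\delta$, we get
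\begin{equation}\label{sigma}
|\sigma_\delta^\eps|\le C|\nabla b^\eps|+\delta^{-1}|R^\eps|.
\end{equation}
In case (b), $R^\eps\to0$ in $L^1_{\rm loc}(U)$ by Lemma~\ref{lem:comm} and dominated convergence in $t$. This proves \eqref{claim} in that case.

\step{Step 2. The singular part.}
In case (a) we work in a bounded open set, with $|T|\le K$ on a neighbourhood of it. Apply \eqref{c1} to the first sum in $R^\eps$, and use $|D_1b_1|\le|\dive b|+C|D'b|$ for the term $i=1$. To the second sum apply \eqref{c2} componentwise, which is allowed by the constraint in \eqref{coords}. For a.e.\ $t$ this gives
\[
|R^\eps|\le CKA_\eps\vartheta,\qquad\vartheta:=\lambda^{-1}|Db|+\lambda|D'b|+|\dive b|.
\]
Split $\vartheta=\vartheta^a+\vartheta^s$ into its absolutely continuous and singular parts. The function $(|R^\eps|-CKA_\eps\vartheta^s)^+$ tends to zero a.e.\ by Lemma~\ref{lem:comm}. It is dominated by $CKA_\eps\vartheta^a$, which converges in $L^1_{\rm loc}(U)$. So it tends to zero in $L^1_{\rm loc}$.

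Write $D^sb=M|D^sb|$. Let $\xi$ be the direction of the first coordinate axis, and let $\Pi_\xi$ be the orthogonal projection onto $\xi^\perp$. Letting $\eps\to0$ in \eqref{sigma}, we find that $\sigma_\delta$ is a measure and
\[
|\sigma_\delta|\le C|Db|+CK\delta^{-1}\bigl(\lambda^{-1}+\lambda|M\Pi_\xi|\bigr)|D^sb|.
\]
Neither $\sigma_\delta$ nor $C$ depends on $\lambda$ or on the coordinates. We may therefore take the pointwise infimum of the densities over all integers $\lambda\ge1$ and a countable dense set of unit vectors $\xi$. By Alberti's theorem \cite{Alb}, applied for a.e.\ $t$, the matrix $M$ has rank one $|D^sb|$-a.e. Thus $\inf_\xi|M\Pi_\xi|=0$, the infimum of the bracket is zero, and \eqref{claim} follows.

\step{Step 3. Conclusion.}
We have $0\le\beta_\delta(z)\le\log(1/\delta)+|z|$. By dominated convergence,
\[
\frac{\beta_\delta(T)}{\log(1/\delta)}\to u:=\mathbf 1_{\{T\ne0\}}\qquad\text{as }\delta\to0
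\]
in $L^1_{\rm loc}(U)$, and the same holds after multiplying by $b$ or by $\dive b$. Dividing \eqref{claim} by $\log(1/\delta)$, we obtain
\[
\partial_tu+\dive(bu)=u\dive b\quad\text{in }U,\qquad u=0\quad\text{for }t<0.
\]
Let $\zeta\ge0$ be smooth, non-increasing and zero for large arguments. Put $\psi(t,x):=\zeta\bigl(\sqrt{1+|x|^2}+\int_0^tm\bigr)$. Then $\partial_t\psi+b\cdot\nabla\psi\le0$ by \eqref{B}. Since $u\ge0$,
\[
\frac{\mathrm d}{\mathrm dt}\int u\psi\dd x\le\|\dive b(t,\cdot)\|_{L^\infty}\int u\psi\dd x.
\]
Gronwall's lemma gives $u=0$. Hence $T_t=0$ for a.e.\ $t$, and by continuity for all $t$.
\end{proof}

\begin{remark}
The proof does not use finiteness of the total mass. In particular, under hypothesis (a) with $d=3$, locally bounded weak solutions of $\partial_tB=\operatorname{curl}(b\times B)$, $\dive B=0$, are determined by their initial data.
\end{remark}

\begin{thebibliography}{99}

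\bibitem{Alb} G.~Alberti, Rank one property for derivatives of functions with bounded variation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993).

\bibitem{Amb} L.~Ambrosio, Transport equation and Cauchy problem for BV vector fields, \emph{Invent. Math.} 158 (2004).

\bibitem{AB} L.~Ambrosio and P.~Bernard, Uniqueness of signed measures solving the continuity equation for Osgood vector fields, \emph{Rend. Lincei Mat. Appl.} 19 (2008); arXiv:0807.1592.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BC} H.~Bahouri and J.-Y.~Chemin, \'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides, \emph{Arch. Ration. Mech. Anal.} 127 (1994).

\bibitem{BD} P.~Bonicatto and G.~Del Nin, Well-posedness of the transport of normal currents by time-dependent vector fields, arXiv:2504.15974.

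\bibitem{BDR1} P.~Bonicatto, G.~Del Nin and F.~Rindler, Transport of currents and geometric Rademacher-type theorems, arXiv:2207.03922.

\bibitem{BDR2} P.~Bonicatto, G.~Del Nin and F.~Rindler, Existence and uniqueness for the transport of currents by Lipschitz vector fields, \emph{J. Funct. Anal.} 286 (2024); arXiv:2303.03218.

\bibitem{BG} P.~Bonicatto and N.~A.~Gusev, Non-uniqueness of signed measure-valued solutions to the continuity equation in presence of a unique flow, arXiv:1809.10216.

\bibitem{Bou} F.~Bouchut, Renormalized solutions to the Vlasov equation with coefficients of bounded variation, \emph{Arch. Ration. Mech. Anal.} 157 (2001).

\bibitem{Bre} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CC} L.~Caravenna and G.~Crippa, A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation, arXiv:1812.06817.

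\bibitem{CJMO} A.~Clop, H.~Jylh\"a, J.~Mateu and J.~Orobitg, Well-posedness for the continuity equation for vector fields with suitable modulus of continuity, arXiv:1701.04603.

\bibitem{CK} R.~Colombo and A.~Kumar, Sharpness of the Osgood criterion for the continuity equation with divergence-free vector fields, arXiv:2601.12096.

\bibitem{CDL} G.~Crippa and C.~De Lellis, Estimates and regularity results for the DiPerna--Lions flow, \emph{J. Reine Angew. Math.} 616 (2008).

\bibitem{DFLM} G.~Del Nin, D.~Faraco, S.~Lindberg and F.~Mengual, Turbulent dynamos on bounded domains and their generalization to the geometric transport equation, arXiv:2605.20451.

\bibitem{DPL} R.~J.~DiPerna and P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).

\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Fil} A.~F.~Filippov, \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer, 1988.

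\bibitem{Jer} R.~L.~Jerrard, A new proof of the rectifiable slices theorem, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 1 (2002), 905--924.

\bibitem{LS} P.-L.~Lions and B.~Seeger, Transport equations and flows with one-sided Lipschitz velocity fields, \emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem{McS} E.~J.~McShane, Extension of range of functions, \emph{Bull. Amer. Math. Soc.} 40 (1934).

\bibitem{Whi} B.~White, Rectifiability of flat chains, \emph{Ann. of Math.} 150 (1999).

\end{thebibliography}

\end{document}
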